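\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\om}{\overline m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[Profiles in all dimensions and scales]{Asymptotic profiles for inhomogeneous heat equations with memory in all dimensions and all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-time profiles of solutions to $\partial_t^\alpha u+(-\Delta)^\beta u=f$ in every dimension and every $L^p$ norm. A single explicit function approximates $u$ uniformly from compact sets to the diffusive scale, and we characterize the forcing terms of a given size for which it does so. Cort\'azar, Quir\'os and Wolanski had obtained the profiles for $N>4\beta$, one scale at a time, under sufficient conditions. We also obtain the behavior in $L^p(\R^N)$ for all $p$, and show that our integrability hypothesis is sharp.
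\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Aim}
Let $N\ge1$ and $\alpha,\beta\in(0,1]$. We are concerned with the shape, for large times, of the solution to
\begin{equation}\label{eq:problem}
\partial_t^\alpha u+(-\Delta)^\beta u=f\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=0\quad\text{in }\R^N.
\end{equation}
The operator $\partial_t^\alpha$ is the Caputo derivative (the usual one if $\alpha=1$), and $(-\Delta)^\beta$ is the Fourier multiplier with symbol $|\omega|^{2\beta}$. We work with the mild solution
\[
u(t)=\int_0^t Y(t-s)*f(s)\dd s,
\]
where $Y$ is the kernel with Fourier--Laplace transform $(\lambda^\alpha+|\omega|^{2\beta})^{-1}$; see~\cite{KSZ}.

Cort\'azar, Quir\'os and Wolanski~\cite{CQW} determined the asymptotic profiles when $\alpha<1$ and $N>4\beta$. We remove the restriction on the dimension, make the convergence uniform with respect to the space-time scale, and replace their hypotheses on the shape of $f$ by a necessary and sufficient condition.

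\smallskip
\noindent\emph{Notation. } We write $v(t)$ for $v(\cdot,t)$ and $*$ for convolution in space. By $a\simeq b$ we mean that $a/b$ stays between two positive constants. The symbols $o$ and $O$ refer to $t\to\infty$, and bounds for solutions are meant for large $t$. Integrals against finite signed measures are written as if these had densities, and $\|\cdot\|_1$ is then the total variation. Finally, $e$ is a unit vector and
\[
I_\mu[\phi]=|\cdot|^{\mu-N}*\phi,\qquad c_\mu=\frac{\Gamma((N-\mu)/2)}{\pi^{N/2}2^\mu\Gamma(\mu/2)}\quad(0<\mu<N),\qquad c_*=\frac{|\mathbb S^{N-1}|}{(2\pi)^N}.
\]

\subsection{The kernel $Y$. Critical exponents}\label{subsect:kernel}
Set
\[
\theta=\frac\alpha{2\beta},\qquad\sigma_*=1-\alpha+N\theta,\qquad\sigma(p)=\sigma_*-\frac{N\theta}p,\qquad \xi=xt^{-\theta}.
\]
Let $\gamma\in\R$; it will be the decay exponent of $f$. Besides $Y$ we need the kernel
\[
V(x,t)=\int_0^t b(s/t)Y(x,s)\dd s,\qquad b(s)=\begin{cases}(1-s)^{-\gamma},&\gamma<1,\\ 1,&\gamma\ge1.\end{cases}
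\]
Both are self-similar: $Y(x,t)=t^{-\sigma_*}G(\xi)$ and $V(x,t)=t^{1-\sigma_*}H(\xi)$. The singularities of $G$ and $H$ are described by the \emph{gauges}
\[
\cG(\rho)=\begin{cases}\max\{1,\rho^{4\beta-N}\},&N>4\beta,\ \alpha<1,\\ \log({\rm e}+1/\rho),&N=4\beta,\ \alpha<1,\\ 1,&\text{otherwise},\end{cases}\qquad
\cH(\rho)=\begin{cases}\max\{1,\rho^{2\beta-N}\},&N>2\beta,\\ \log({\rm e}+1/\rho),&N=2\beta,\\ 1,&N<2\beta.\end{cases}
\]
Precisely, $G$ and $H$ are positive, radially nonincreasing, continuous outside the origin, bounded by $C|\xi|^{-N-2\beta}$, and
\begin{equation}\label{eq:origin}
G(\xi)/\cG(|\xi|)\to\kappa_G,\qquad H(\xi)/\cH(|\xi|)\to\kappa_H\qquad\text{as }\xi\to0.
\end{equation}
Listing the cases in the same order as above, these positive constants are
\[
\kappa_G=\frac{\alpha c_{4\beta}}{\Gamma(1-\alpha)},\quad\frac{\alpha c_*}{\Gamma(1-\alpha)},\quad G(0);\qquad\quad
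\kappa_H=c_{2\beta},\quad c_*,\quad G(0)\int_0^1b(s)s^{-\sigma_*}\dd s.
\]
In particular, $G/\cG$ and $H/\cH$ extend to bounded uniformly continuous functions on $\R^N$ that vanish at infinity. The behavior of $G$ is known~\cite{KSZ,KL}. The Appendix derives all these facts and the value of $G(0)$, which is $\theta c_*$ if $N=2\beta$.

An exponent $p\in[1,\infty]$ is \emph{subcritical} if $N(1-1/p)<2\beta$, that is, if $\sigma(p)<1$. In that case $\|Y(t)\|_p=Ct^{-\sigma(p)}$. We put $p_{\rm c}=N/(N-2\beta)$ if $N\ge2\beta$ and $p_*=N/(N-4\beta)$ if $N\ge4\beta$, with $N/0=\infty$.

\subsection{Assumptions on $f$}
\noindent\textsc{Size. } Let $m>0$ be locally integrable on $[0,\infty)$ and regularly varying with index $-\gamma$, the model being $m(t)=(1+t)^{-\gamma}$. Let $\om(t)=\int_0^tm$. All we use about $m$ is that, locally uniformly in $\lambda\in(0,\infty)$,
\begin{equation}\label{eq:RV}
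\frac{m(\lambda t)}{m(t)}\to\lambda^{-\gamma},\qquad\frac{\om(\lambda t)}{\om(t)}\to\lambda^{(1-\gamma)_+},\qquad\frac{tm(t)}{\om(t)}\to(1-\gamma)_+.
\end{equation}
These are the uniform convergence theorem and Karamata's theorem~\cite[Section 1.5]{BGT}.

Fix $p\in[1,\infty]$. If $p$ is subcritical we take $q=1$. Otherwise we fix $q\in(q_{\rm c}(p),p]$, where $1/q_{\rm c}(p)=1/p+2\beta/N$. For $R\ge1$ let
\[
\|\phi\|_{X_R}=\|\phi\|_1+R^{N(1-\frac1q)}\|\phi\|_{L^q(\{R/2\le1+|x|\le3R\})},\qquad\|\phi\|_X=\sup_{R\ge1}\|\phi\|_{X_R},
\]
and let $X$ be the space of finite signed measures with $\|\phi\|_X<\infty$. Our standing hypothesis is
\begin{equation}\label{H}\tag{H}
\|f(t)\|_X\le Cm(t)\quad\text{for all }t>0.
\end{equation}
For subcritical $p$ it just says that $\|f(t)\|_1\le Cm(t)$. For other $p$ it adds the local $L^q$ bound and the $L^q$ tail bound used in~\cite{CQW}.

\smallskip
\noindent\textsc{Shape. } Let $g\in X$ and $h(x,t)=f(x,t)-m(t)g(x)$. The exact condition on $h$ is given in Theorem~\ref{teo:main}. A simple sufficient one is expressed through the weak norms
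\[
\|\phi\|_{*,R}=\sup\Big\{\int_{\R^N}\eta(y/R)\phi(y)\dd y:\ \|\eta\|_\infty\le1,\ \|D\eta\|_\infty\le1\Big\},
\]
which are nonincreasing in $R$. It reads
\begin{equation}\label{S}\tag{S}
\Big\|\int_t^{t+\tau}h(s)\dd s\Big\|_{*,1}=o(m(t))\quad\text{for every }\tau>0.
\end{equation}

\noindent\emph{Remark. } Condition~\eqref{S} holds if $f(t)/m(t)\to g$ in $L^1(\R^N)$, which is the hypothesis of~\cite{CQW}. It also allows fast oscillations, as in $f=m(t)(1+\sin t^2)g(x)$.

\smallskip
We will use the quantities
\begin{gather*}
M_0=\int_{\R^N}g,\qquad M_f(t)=\int_{\R^N}f(t),\qquad F_t=\int_0^tf(s)\dd s,\\
D_t=\begin{cases}0,&\gamma<1,\\ \om(t)g,&\gamma=1,\ \om(\infty)=\infty,\\ F_\infty,&\om(\infty)<\infty,\end{cases}\qquad\cM(t)=\int_{\R^N}D_t.
\end{gather*}
When $m$ is integrable, $\cM(t)$ is the total injected mass $M_\infty=\int_0^\infty M_f$.

\subsection{Precedents}
Kemppainen, Siljander and Zacher~\cite{KSZ} proved that $\|u(t)-M_\infty Y(t)\|_p=o(t^{-\sigma(p)})$ when $\gamma>1$ and $p$ is subcritical. This identifies the profile below the diffusive scale $|x|\simeq t^\theta$ only if $N<2\beta$. Cort\'azar, Quir\'os and Wolanski treated the homogeneous problem in~\cite{CQWa,CQWb}. For~\eqref{eq:problem} with $m=(1+t)^{-\gamma}$ they obtained decay/growth rates in~\cite{CQWlarge} ($N>4\beta$) and~\cite{CQWsmall} ($N\le4\beta$).

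The closest work is~\cite{CQW}, where the same authors find the profiles for $N>4\beta$. From it we take the division into compact sets, intermediate scales and exterior regions, and the observation that the recent and the remote past of $f$ contribute separate terms. Apart from the cases just mentioned, we know of no results on profiles for $\alpha<1$ and $N\le4\beta$.

For $\alpha=1$, see~\cite{BGK,DK}, and~\cite{IK} for higher order expansions. A study of all scales for $\alpha=1$ is announced in~\cite{CQW}; we have not seen it, and our explicit profiles for $\alpha=1$ may overlap with it. Characterizing large-time convergence by averages of the data is in the spirit of the Repnikov--Eidelman criterion for the heat equation~\cite{RE}.

\subsection{Main results}
\noindent\textsc{All scales at once. } For $R\ge1$ let
\[
A_R=\{R\le1+|x|\le2R\},\qquad\|v\|_{p,R}=R^{-N/p}\|v\|_{L^p(A_R)},\qquad\rho=Rt^{-\theta}.
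\]
Note that $A_1$ is the unit ball. The size of $u(t)$ in $A_R$ will be $\Phi=\Phi_1+\Phi_2$, where
\[
\Phi_1(R,t)=m(t)t^{1-\sigma_*}\cH(\rho),\qquad\Phi_2(R,t)=\om(t)t^{-\sigma_*}\cG(\rho),
\]
and its shape will be given by
\[
\cU(t)=\begin{cases}m(t)V(t)*g,&\gamma<1,\\ m(t)V(t)*g+Y(t)*F_t,&\gamma\ge1.\end{cases}
\]
We test $h$ on space-time boxes of width $R$ and duration $R^{1/\theta}$,
\[
\langle h,\psi\rangle_{R,t}=\int_0^\infty\!\!\int_{\R^N}h(y,t-R^{1/\theta}s)\,\psi(y/R,s)\dd y\dd s,
\]
and consider the condition
\begin{equation}\label{W}\tag{W}
\sup_{1\le R\le t^\theta}\frac{R^{2\beta-N}|\langle h,\psi\rangle_{R,t}|}{\Phi(R,t)}\to0\quad\text{for every }\psi\in C_{\rm c}(\R^N\times(0,1)).
\end{equation}
If $N=2\beta$, all the scales between $R$ and $t^\theta$ have the same weight, and we also need to control their sum:
\begin{equation}\label{Wlog}\tag{W$'$}
\mathcal J(R,t):=\int_{R^{1/\theta}}^{t/2}\int_{\R^N}h(y,t-s)G(ys^{-\theta})\dd y\,\frac{{\rm d}s}s=o(\Phi(R,t))\quad\text{if }1\le R=o(t^\theta).
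\end{equation}

\begin{teo}\label{teo:main}
Let $N\ge1$, $\alpha,\beta\in(0,1]$, $\gamma\in\R$ and $p\in[1,\infty]$. Let $f$ satisfy~\eqref{H} and let $g\in X$.

\noindent{\rm(i)} For every $\Lambda\ge1$ we have $\|u(t)\|_{p,R}\le C_\Lambda\Phi(R,t)$ if $1\le R\le\Lambda t^\theta$.

\noindent{\rm(ii)} We have
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\ \sup_{1\le R\le\Lambda t^\theta}\frac{\|u(t)-\cU(t)\|_{p,R}}{\Phi(R,t)}=0\quad\text{for every }\Lambda\ge1
\end{equation}
if and only if~\eqref{W} holds and, in case $N=2\beta$, also~\eqref{Wlog}.

\noindent{\rm(iii)} Condition~\eqref{S} implies~\eqref{eq:main}.
\end{teo}

\noindent\emph{Remarks. } (a) The rate $\Phi$ is attained. If $f=mg$ with $0\le g\not\equiv0$, then on $A_R$ we have $u(t)\ge c\int_0^tm(t-s)Y(CRe,s)\dd s\ge c\,\Phi(R,t)$, by~\eqref{eq:origin} and~\eqref{eq:RV}.

\noindent(b) Since $\langle h,\psi\rangle_{R,t}=O(m(t))$, condition~\eqref{W} asks nothing in the scales where $R^{2\beta-N}m(t)=o(\Phi)$.

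\smallskip
\noindent\textsc{Compact sets. } The next results make $\cU$ explicit in each scale. Let
\begin{gather*}
\cL_1(t)=m(t)\begin{cases}c_{2\beta}I_{2\beta}[g],&N>2\beta,\\ \theta c_*M_0\log t,&N=2\beta,\\ \kappa_HM_0t^{1-\sigma_*},&N<2\beta,\end{cases}\\
\cL_2(t)=\kappa_G\begin{cases}t^{-1-\alpha}I_{4\beta}[D_t],&N>4\beta,\ \alpha<1,\\ \theta\cM(t)t^{-1-\alpha}\log t,&N=4\beta,\ \alpha<1,\\ \cM(t)t^{-\sigma_*},&\text{otherwise}.\end{cases}
\end{gather*}

\begin{teo}\label{teo:compact}
Assume~\eqref{H} and~\eqref{S}. Then
\begin{equation}\label{eq:compact}
\|u(t)-\cL_1(t)-\cL_2(t)\|_{L^p(K)}=o(\Phi(1,t))\quad\text{for every compact }K\subset\R^N.
\end{equation}
Condition~\eqref{S} can be omitted if $m$ is integrable and $\Phi_1(1,t)=o(\Phi_2(1,t))$. If $N>2\beta$ and only~\eqref{H} is assumed, then~\eqref{eq:compact} holds if and only if
\begin{equation}\label{eq:vague}
\int_t^{t+\tau}\!\!\int_{\R^N}h(y,s)\eta(y)\dd y\dd s=o(\Phi(1,t))\quad\text{for all }\tau>0,\ \eta\in C_{\rm c}(\R^N).
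\end{equation}
\end{teo}

\noindent\emph{Remark. } Let $m=(1+t)^{-\gamma}$ and $\alpha<1$. For $N>4\beta$ we recover the profiles of~\cite[Theorem 1.1]{CQW}. For $N\le4\beta$ the leading term is shown below, where $\gamma_*=\max\{1,\sigma_*\}$ and $S_g=c_{2\beta}I_{2\beta}[g]$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&\gamma<\gamma_*&\gamma=\gamma_*&\gamma>\gamma_*\\ \hline
N<2\beta&\kappa_HM_0t^{1-\gamma-\sigma_*}&G(0)M_0t^{-\sigma_*}\log t&G(0)M_\infty t^{-\sigma_*}\\
N=2\beta&G(0)M_0t^{-\gamma}\log t&2G(0)M_0t^{-1}\log t&G(0)M_\infty t^{-1}\\
2\beta<N<4\beta&S_g\,t^{-\gamma}&(S_g+G(0)M_\infty)t^{-\sigma_*}&G(0)M_\infty t^{-\sigma_*}\\
N=4\beta&S_g\,t^{-\gamma}&\theta\kappa_GM_\infty t^{-1-\alpha}\log t&\theta\kappa_GM_\infty t^{-1-\alpha}\log t
\end{array}
\]

\smallskip
\noindent\textsc{Intermediate scales. } Far from the origin only the masses $M_0$ and $\cM(t)$ matter.

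\begin{teo}\label{teo:intermediate}
Assume~\eqref{H} and~\eqref{S}. Let $\varphi=\varphi(t)\to\infty$, $\varphi=o(t^\theta)$, and $0<\nu<\mu$. Then
\begin{gather*}
\|u(t)-\cL(t)\|_{L^p(\{\nu<|x|/\varphi<\mu\})}=o\big(\varphi^{N/p}\Phi(\varphi,t)\big),\quad\text{where}\\
\cL(x,t)=\kappa_HM_0m(t)t^{1-\sigma_*}\cH(|\xi|)+\kappa_G\cM(t)t^{-\sigma_*}\cG(|\xi|).
\end{gather*}
Condition~\eqref{S} can be omitted if $m$ is integrable and $\Phi_1(\varphi,t)=o(\Phi_2(\varphi,t))$.
\end{teo}

\noindent\emph{Remarks. } (a) Let $m=(1+t)^{-\gamma}$ and $\alpha<1$. For $N>4\beta$ this formula contains the five cases of~\cite[Theorem 1.2]{CQW}. In lower dimensions new critical scales appear. For instance, if $\gamma=1$, the two terms of $\cL$ balance at $\varphi\simeq t^\theta(\log t)^{-1/(N-2\beta)}$ if $2\beta<N<4\beta$, and at $\varphi\simeq t^\theta(\log t\,\log\log t)^{-1/(2\beta)}$ if $N=4\beta$. If $N=2\beta$ they balance at all the scales $\varphi=t^{\lambda\theta}$, $0<\lambda<1$, and the leading term is $(2-\lambda)G(0)M_0t^{-1}\log t$.

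\noindent(b) The proof of Theorem~\ref{teo:compact} uses the $L^q$ bounds on $f$ and $g$ only on bounded sets. Those of Theorems~\ref{teo:intermediate} and~\ref{teo:exterior} use them only for large $R$.

\smallskip
\noindent\textsc{Exterior scales. } Here the relevant condition is
\begin{equation}\label{E}\tag{E}
\Big\|F_t-\Big(\int_{\R^N}F_t\Big)\delta_0\Big\|_{*,t^\theta}=o(\om(t)).
\end{equation}

\begin{teo}\label{teo:exterior}
Assume~\eqref{H}. Let $\Omega_t=\{|x|>\nu t^\theta\}$ with $\nu>0$, or with $\nu\ge0$ if $p$ is subcritical. Then $\|u(t)\|_{L^p(\Omega_t)}=O(\om(t)t^{-\sigma(p)})$.

\noindent{\rm(i)} If~\eqref{E} holds, then
\[
\Big\|u(t)-\int_0^tM_f(s)Y(t-s)\dd s\Big\|_{L^p(\Omega_t)}=o(\om(t)t^{-\sigma(p)}).
\]
Conversely, this estimate for $p=1$, $\nu=0$ implies~\eqref{E}.

\noindent{\rm(ii)} If~\eqref{S} holds, or if $m$ is integrable, then
\[
\|u(t)-M_0m(t)V(t)-\cM(t)Y(t)\|_{L^p(\Omega_t)}+\|u(t)-\cU(t)\|_{L^p(\Omega_t)}=o(\om(t)t^{-\sigma(p)}).
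\]
\end{teo}

\noindent\emph{Remark. } The norm in~\eqref{E} is at most $\int_0^t\!\int\min\{2,|y|t^{-\theta}\}|f|\dd y\dd s$. Hence~\eqref{E} is automatic if $m$ is integrable, and it follows from the uniform $L^1$ tail control in~\cite[Theorem 1.3]{CQW}. That theorem asks the $L^q$ tails of $f/m$ to be $o(R^{-N(1-1/q)})$ as $R\to\infty$, while $O(R^{-N(1-1/q)})$ is enough here.

\smallskip
\noindent\textsc{The whole space. } Uniformity allows us to add up the scales, and thus to extend the result of~\cite{KSZ} to all $p$ and $\gamma$. Let $\Theta_i(t)=\|\Phi_i(1+|\cdot|,t)\|_{L^p(B_{t^\theta})}$. Integrating the gauges,
\[
\frac{\Theta_1}{m}\simeq\begin{cases}t^{1-\sigma(p)},&p\text{ subcritical},\\(\log t)^{1/p},&p=p_{\rm c}<\infty,\\ \log t,&p=p_{\rm c}=\infty,\\1,&p>p_{\rm c},\end{cases}\qquad
\frac{\Theta_2}{\om}\simeq\begin{cases}t^{-\sigma(p)},&G\in L^p(\R^N),\\t^{-1-\alpha}(\log t)^{1/p},&p=p_*<\infty,\ \alpha<1,\\t^{-1-\alpha}\log t,&p=p_*=\infty,\ \alpha<1,\\t^{-1-\alpha},&p>p_*,\ \alpha<1.\end{cases}
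\]

\begin{teo}\label{teo:global}
Under~\eqref{H}, $\|u(t)\|_{L^p(\R^N)}=O(\Theta_1+\Theta_2)$. If moreover~\eqref{S} holds, then
\[
\|u(t)-\cU(t)\|_{L^p(\R^N)}=o(\Theta_1+\Theta_2).
\]
\end{teo}

\noindent\emph{Remark. } For $m=(1+t)^{-\gamma}$ we get the rate $t^{-\gamma}(\log t)^{1/p}$ if $p=p_{\rm c}<\infty$, $\gamma<1$, and the rate $t^{-1-\alpha}(\log t)^{1/p}$ if $p=p_*<\infty$, $\alpha<1$, $\gamma\ge1+\alpha$. Both are attained, by Remark (a) after Theorem~\ref{teo:main}. In these cases Theorem 1.4 in the arXiv versions of~\cite{CQWlarge,CQWsmall}, whose hypotheses imply~\eqref{H}, has a full factor $\log t$. That factor is therefore not optimal.

\smallskip
Our last result shows that neither the exponent nor the decay in the $L^q$ part of~\eqref{H} can be relaxed.

\begin{prop}\label{prop:sharp}
Let $m\equiv1$, and assume that $p$ is not subcritical.

\noindent{\rm(i)} If $X$ is defined with $q=q_{\rm c}(p)$, there is $f\ge0$ with $\|f(t)\|_X$ bounded and tending to $0$ such that $u(k)\notin L^p(B_1)$ for all integers $k\ge1$.

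\noindent{\rm(ii)} Let $q\in(q_{\rm c}(p),p]$, and let $a(R)\ge1$ tend to infinity as $R\to\infty$. There is $g\ge0$ with $\|g\|_{X_R}\le Ca(R)$ such that, for $f=g$, the quantity $t^{\sigma(p)-1}\|u(t)\|_{L^p(\{2<|\xi|<4\})}$ is unbounded as $t\to\infty$.
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{All scales at once}\label{sect:all}

This section contains the proof of Theorem~\ref{teo:main}. Throughout it $1\le R\le\Lambda t^\theta$, and constants may depend on $\Lambda$. Note that $\|h(t)\|_X\le Cm(t)$, and that $\Phi_1$ and $\Phi_2$ change by bounded factors when $R$ and $t$ do.

Define $r$ by $1+1/p=1/q+1/r$; it is subcritical. If $\cE$ is either gauge, then
\begin{equation}\label{eq:gauge}
\cE(\delta\rho)\le C\delta^{-c}\cE(\rho)\quad\text{for all }\rho>0,\ \delta\in(0,1].
\end{equation}
Here $c=N-2\beta$ if $N>2\beta$, $c=N/(2r)$ if $N=2\beta$, and $c=0$ if $N<2\beta$. Thus $c<N/r$ if $N\ge2\beta$, while both gauges are identically $1$ if $N<2\beta$. With the notation $[k]_R=R^{-N/r}\|k\|_{L^r(B_R)}$, $R>0$, it follows that
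\begin{equation}\label{eq:gauge.norm}
\big[\cE(|\cdot|t^{-\theta})\mathbf 1_{B_{\delta R}}\big]_R\le C\delta^{\frac Nr-c}\cE(Rt^{-\theta})\quad\text{for all }R,t>0,\ \delta\in(0,1].
\end{equation}
Our estimates in $A_R$ all come from the following inequality.

\begin{lema}\label{lem:conv}
If $|K|\le k$ with $k$ radially nonincreasing, then $\|K*\phi\|_{p,R}\le C[k]_R\|\phi\|_{X_R}$.
\end{lema}

\begin{proof}
If $x\in A_R$ and $|x-y|<R/2$, then $R/2\le1+|y|\le3R$. By Young's inequality, these $y$ contribute at most $R^{-N/p}\|k\|_{L^r(B_R)}R^{-N(1-1/q)}\|\phi\|_{X_R}=[k]_R\|\phi\|_{X_R}$. The remaining ones contribute at most $Ck(Re/2)\|\phi\|_1$, and $k(Re/2)\le C[k]_R$ by monotonicity.
\end{proof}

For $L>0$ put $\Psi^L(x,s)=L^{2\beta-N-1/\theta}\Psi(x/L,sL^{-1/\theta})$, so that $Y^L=Y$. By scaling and~\eqref{eq:gauge.norm}, the function $\cY(R,s)=[Y(s)]_R$ satisfies
\begin{equation}\label{eq:Y1}
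\cY(R,s)=R^{2\beta-N-1/\theta}\cY(1,sR^{-1/\theta})\le Cs^{-\sigma_*}\cG(Rs^{-\theta}).
\end{equation}
Since $\cY(1,s)\le Cs^{-\sigma(r)}$, $\cY(1,\cdot)$ is integrable near $0$. By~\eqref{eq:Y1} it is integrable at infinity if $N>2\beta$, and bounded by $Cs^{-\sigma_*}$ if $N\le2\beta$. As $1-\sigma_*=\theta(2\beta-N)$, in all dimensions we get
\begin{equation}\label{eq:Y2}
\int_0^t\cY(R,s)\dd s=R^{2\beta-N}\int_0^{\rho^{-1/\theta}}\cY(1,s)\dd s\le Ct^{1-\sigma_*}\cH(\rho).
\end{equation}

We next show that $u-\cU$ is essentially one of the functions
\[
w_\lambda(t)=\int_0^{\lambda t}Y(s)*h(t-s)\dd s.
\]

\begin{lema}\label{lem:reduction}
Under~\eqref{H}, the following estimates hold uniformly in $R$.

\noindent{\rm(i)} $\|u\|_{p,R}\le C\Phi$ and $\|w_{1/2}\|_{p,R}\le C\Phi_1$.

\noindent{\rm(ii)} If $\gamma<1$, then $\|u-\cU-w_1\|_{p,R}=o(\Phi)$.

\noindent{\rm(iii)} If $\gamma\ge1$, then $\|u-\cU-w_\lambda\|_{p,R}=o(\Phi)$ uniformly in $\lambda\in[1/4,1/2]$. The same holds for $\gamma<1$ if $N\ge2\beta$ and $\rho\to0$.
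\end{lema}

\begin{proof}
(i) By Lemma~\ref{lem:conv}, $\|u\|_{p,R}\le C\int_0^t\cY(R,s)m(t-s)\dd s$. The integral over $(0,t/2)$, which also controls $w_{1/2}$, is at most $C\Phi_1$ by~\eqref{eq:Y2}. The integral over $(t/4,t)$ is at most $C\Phi_2$ by~\eqref{eq:Y1}.

\noindent(ii) We have $u-\cU-w_1=\int_0^t\big(m(t-s)-m(t)b(s/t)\big)Y(s)*g\dd s$. Let $\delta\in(0,1/4)$. For $s<(1-\delta)t$ the factor in parentheses is uniformly $o(m(t))$, so this range contributes $o(\Phi_1)$. By~\eqref{eq:Y1} and~\eqref{eq:RV}, for large $t$ the rest contributes at most
\[
Ct^{-\sigma_*}\cG(\rho)\big(\om(\delta t)+\delta^{1-\gamma}tm(t)\big)\le C\delta^{1-\gamma}\Phi_2.
\]

\noindent(iii) Let $\gamma\ge1$ and $\delta\in(0,1/4)$. Then $u-\cU-w_\lambda={\rm I}+{\rm II}+{\rm III}+{\rm IV}$, where
\begin{align*}
{\rm I}&=\int_0^{\delta t}(m(t-s)-m(t))Y(s)*g\dd s,\qquad {\rm II}=\int_0^{\delta t}(Y(t-s)-Y(t))*f(s)\dd s,\\
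{\rm III}&=\int_{\delta t}^{\lambda t}m(t-s)Y(s)*g\dd s-m(t)\int_{\delta t}^tY(s)*g\dd s,\\
{\rm IV}&=\int_{\delta t}^{(1-\lambda)t}Y(t-s)*f(s)\dd s-\int_{\delta t}^tY(t)*f(s)\dd s.
\end{align*}
By~\eqref{eq:RV} and~\eqref{eq:Y2}, $\|{\rm I}\|_{p,R}\le C\delta\Phi_1$ for large $t$. The function $G/\cG$ is continuous and vanishes at infinity, and $\cG(\mu\rho)/\cG(\rho)\to1$ as $\mu\to1$ uniformly in $\rho>0$. Hence
\[
|Y(x,t-s)-Y(x,t)|\le\ep(\delta)t^{-\sigma_*}\cG(|\xi|)\quad\text{for }0<s<\delta t,\qquad\lim_{\delta\to0}\ep(\delta)=0.
\]
Lemma~\ref{lem:conv} and~\eqref{eq:gauge.norm} then give $\|{\rm II}\|_{p,R}\le C\ep(\delta)\Phi_2$. All the times involved in ${\rm III}$ and ${\rm IV}$ are comparable with $t$. Their norms are thus at most $C_\delta\, tm(t)t^{-\sigma_*}\cG(\rho)=o(\Phi_2)$, since $tm(t)=o(\om(t))$. We let $t\to\infty$ and then $\delta\to0$.

If $\gamma<1$, $N\ge2\beta$ and $\rho\to0$, then $\Phi_2/\Phi_1\simeq\cG(\rho)/\cH(\rho)\to0$. The claim follows from (ii), because $\|w_1-w_\lambda\|_{p,R}\le C\Phi_2$ by the proof of (i).
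\end{proof}

Part (i) of the lemma is Theorem~\ref{teo:main}(i). For the other parts we note that, if $R\le t^\theta$ and $\psi$ is supported in a fixed compact subset of $\R^N\times(0,1)$,
\begin{equation}\label{eq:bracket}
|\langle h,\psi\rangle_{R,t}|\le Cm(t)\|\psi\|_\infty,\qquad R^{2\beta-N}m(t)\le C\Phi_1(R,t).
\end{equation}
So it is enough to check~\eqref{W} for smooth $\psi$, and~\eqref{W} is automatically uniform over families of test functions that are compact in the sup norm and have a common compact support.

\begin{proof}[Proof of Theorem~\ref{teo:main}{\rm(ii)}, sufficiency]
It suffices to prove that $\|u-\cU\|_{p,R}=o(\Phi)$ along any sequence of pairs $(R,t)$ such that $t\to\infty$ and $\rho\to\ell\in[0,\Lambda]$. We omit the index of the sequence.

We first truncate the kernel. Given $T\in\{1,\infty\}$, take compact intervals $J_j$ increasing to $(0,T)$, and $\chi_j\in C_{\rm c}(\R^N\times(0,T))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B_j\times J_j$. Then $\Psi_j=\chi_j\min\{Y,j\}$ belongs to $C_{\rm c}(\R^N\times(0,T))$, and $0\le Y-\Psi_j\le k_j\le Y$, where
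\[
k_j(s)=\min\{Y(s),\,(Y(s)-j)_++Y(je,s)\}\ \text{ if }s\in J_j,\qquad k_j(s)=Y(s)\ \text{ otherwise}.
\]
For each $s\in(0,T)$ the function $k_j(s)$ is radially nonincreasing. As $j\to\infty$ it tends to $0$ in $L^r(B_\Lambda)$, and also uniformly if $N<2\beta$.

\smallskip
\noindent\textsc{Case 1: $\gamma\ge1$, and either $\ell>0$ or $N<2\beta$. } Here $\cH(\rho)$ is bounded, so $\Phi_1=o(\Phi_2)$ by~\eqref{eq:RV}. Parts (i) and (iii) of Lemma~\ref{lem:reduction} give the result.

\smallskip
\noindent\textsc{Case 2: $\gamma<1$, and either $\ell>0$ or $N<2\beta$. } Now $\Phi(R,t)\simeq m(t)t^{1-\sigma_*}\simeq\Phi(t^\theta,t)$, and we must estimate $w_1$. Take $T=1$ and $L=t^\theta$. The splitting $Y=\Psi_j^L+(Y-\Psi_j)^L$ gives $w_1={\rm I}+{\rm II}$, where
\begin{equation}\label{eq:I}
{\rm I}(x,t)=L^{2\beta-N}\big\langle h,\Psi_j(x/L-\cdot,\cdot)\big\rangle_{L,t}.
\end{equation}
Since $x/L$ is bounded in $A_R$, the test functions lie in a compact family. Thus~\eqref{W} yields $\sup_{A_R}|{\rm I}|=o(\Phi)$ for each $j$. By Lemma~\ref{lem:conv},
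\[
\|{\rm II}\|_{p,R}\le Ct^{1-\sigma_*}\int_0^1m(t(1-s))[k_j(s)]_\rho\dd s.
\]
We have $[k_j(s)]_\rho\le C\ep_j(s)$, with $\ep_j(s)=\|k_j(s)\|_\infty\le Cs^{-\sigma_*}$ if $N<2\beta$, and $\ep_j(s)=\|k_j(s)\|_{L^r(B_\Lambda)}\le Cs^{-\sigma(r)}$ otherwise. In both cases $\int_0^1\ep_j\to0$ by dominated convergence. Splitting the integral at $s=1-\delta$,
\[
\limsup\frac{\|{\rm II}\|_{p,R}}\Phi\le C_\delta\int_0^1\ep_j+C\delta^{1-\gamma}.
\]
We let $j\to\infty$ and then $\delta\to0$.

\smallskip
\noindent\textsc{Case 3: $\ell=0$ and $N>2\beta$. } We must estimate $w_{1/2}$. Take $T=\infty$ and $L=R$, and let $T_j\ge1$ be such that $\Psi_j$ is supported in $\{s<T_j\}$. Eventually $T_jR^{1/\theta}<t/2$, and then $w_{1/2}={\rm I}+{\rm II}$ with ${\rm I}$ as in~\eqref{eq:I}. The identity
\[
\langle h,\psi\rangle_{R,t}=\langle h,\tilde\psi\rangle_{T_j^\theta R,t},\qquad\tilde\psi(y,s)=T_j\psi(T_j^\theta y,T_js),
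\]
lets us apply~\eqref{W}, so again $\sup_{A_R}|{\rm I}|=o(\Phi)$ for each $j$. Moreover,
\[
\|{\rm II}\|_{p,R}\le Cm(t)R^{2\beta-N}\int_0^\infty[k_j(s)]_1\dd s.
\]
The last integral tends to $0$ as $j\to\infty$, since its integrand is dominated by $\cY(1,\cdot)\in L^1(0,\infty)$.

\smallskip
\noindent\textsc{Case 4: $\ell=0$ and $N=2\beta$. } Here $\sigma_*=1$ and $\Phi_1\simeq m(t)\log(1/\rho)$, so $m(t)=o(\Phi)$. By~\eqref{eq:Y2}, the times $s<R^{1/\theta}$ contribute $O(m(t))$ to $\|w_{1/2}\|_{p,R}$. The profile $G$ is bounded and uniformly continuous; let $\omega_G$ be its modulus of continuity. For $x\in A_R$, the rest of $w_{1/2}(x,t)$ differs from $\mathcal J(R,t)$ by at most
\[
Cm(t)\int_{R^{1/\theta}}^t\omega_G(2Rs^{-\theta})\frac{{\rm d}s}s=\frac{Cm(t)}\theta\int_\rho^1\omega_G(2z)\frac{{\rm d}z}z=o\big(m(t)\log(1/\rho)\big).
\]
Thus, using only~\eqref{H} and Lemma~\ref{lem:reduction}(iii),
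\begin{equation}\label{eq:case4}
\|u-\cU-\mathcal J(R,t)\|_{p,R}=o(\Phi),
\end{equation}
and~\eqref{Wlog} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}{\rm(ii)}, necessity]
Assume~\eqref{eq:main}. If $N=2\beta$, \eqref{Wlog} follows from~\eqref{eq:case4}. To prove~\eqref{W} we may take $p=q=r=1$, by H\"older's inequality.

Suppose that~\eqref{W} fails for some $\psi\in C_{\rm c}^\infty(\R^N\times(0,1))$. Then the quotient in~\eqref{W} is bounded away from $0$ along a sequence of pairs $(R,t)$ with $t\to\infty$ and $\rho\to\ell\in[0,1]$. By~\eqref{eq:bracket},
\begin{equation}\label{eq:visible}
|\langle h,\psi\rangle_{R,t}|\simeq m(t),\qquad\Phi(R,t)\simeq R^{2\beta-N}m(t).
\end{equation}
The second relation says that $\cH(\rho)+\frac{\om(t)}{tm(t)}\cG(\rho)\simeq\rho^{2\beta-N}$, which leaves two possibilities:
\[
\text{(a) }\ \ell>0\text{ and }\gamma<1;\qquad\qquad\text{(b) }\ \ell=0\text{ and }N>2\beta.
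\]
Let $S=tR^{-1/\theta}$ in case (a), and $S=tR^{-1/\theta}/2$ in case (b). Eventually $S\ge1$.

The function $\zeta=\partial_s^\alpha\psi+(-\Delta)^\beta\psi$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta(x,\tau)|\le C(1+|x|)^{-N-2\beta}(1+\tau)^{-1-\alpha}.
\end{equation}
Moreover, $\psi(s)=\int_0^sY(s-\tau)*\zeta(\tau)\dd\tau$, since both sides have the same Fourier--Laplace transform. By Fubini's theorem,
\begin{equation}\label{eq:duality}
\frac{\langle h,\psi\rangle_{R,t}}{m(t)}=\int_0^S\!\!\int_{\R^N}\zeta\,v\dd x\dd\tau,
\end{equation}
where
\[
v(x,\tau)=\frac1{m(t)}\int_\tau^S\!\!\int_{\R^N}Y(x-y/R,s-\tau)h(y,t-R^{1/\theta}s)\dd y\dd s=\frac{w_\lambda(Rx,t')}{R^{2\beta-N}m(t)},
\]
with $t'=t-\tau R^{1/\theta}$ and $\lambda=(S-\tau)R^{1/\theta}/t'$. We will show that~\eqref{eq:duality} tends to $0$, contradicting~\eqref{eq:visible}.

Fix $\tau\in(0,\lim S)$ and $L\ge1$. Then $t'\simeq t$. In case (a) $\lambda=1$, and in case (b) eventually $\lambda\in[1/4,1/2]$. Lemma~\ref{lem:reduction}, \eqref{eq:main}, and~\eqref{eq:gauge} with $c<N$ yield
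\[
\|w_\lambda(t')\|_{L^1(B_{LR})}\le\sum_{1\le2^j\le1+LR}2^{jN}\|w_\lambda(t')\|_{1,2^j}=o(1)\sum_{1\le2^j\le1+LR}2^{jN}\Phi(2^j,t)=o\big(R^N\Phi(R,t)\big).
\]
In view of~\eqref{eq:visible}, $v(\tau)\to0$ in $L^1_{\rm loc}(\R^N)$.

Let $\mu(s)=m(t-R^{1/\theta}s)/m(t)$. Since $Y$ is radially nonincreasing, for every ball $B$ of radius $1$
\[
\|v(\tau)\|_{L^1(B)}\le C\int_\tau^S\cY(1,s-\tau)\mu(s)\dd s=:n(\tau).
\]
In case (b), $\mu\le C$ on $(0,S)$ and $\cY(1,\cdot)$ is integrable, so $n\le C$. By~\eqref{eq:zeta} and dominated convergence, \eqref{eq:duality} tends to $0$. In case (a) we have $\cY(1,s)\le Cs^{\alpha-1}$, $\int_0^S\mu\le C$, and $\mu\le C_\delta$ on $(0,S-\delta/2)$. Hence $n\le C_\delta$ on $(0,S-\delta)$, and $\int_{S-\delta}^Sn\le C\delta^\alpha$. The same argument bounds the upper limit of the modulus of~\eqref{eq:duality} by $C\delta^\alpha$, and $\delta$ is arbitrarily small.
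\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}{\rm(iii)}]
Fix $\tau\in(0,1]$. We have $h=\bar h-\partial_tz$, where
\[
\bar h(t)=\frac1\tau\int_t^{t+\tau}h(s)\dd s,\qquad z(t)=\int_t^{t+\tau}\Big(1-\frac{s-t}\tau\Big)h(s)\dd s.
\]
By~\eqref{S}, $\|\bar h(t)\|_{*,1}=o(m(t))$, and by~\eqref{H}, $\|z(t)\|_1\le C\tau m(t)$. Let $\lambda<1$, let $J\subset[0,\lambda t]$ be a compact interval, and let $\Psi\in C^1_{\rm c}(\R^N\times J)$, not necessarily zero at the endpoints of $J$. An integration by parts in time gives
\begin{equation}\label{eq:parts}
\begin{split}
\frac1{m(t)}\Big|\int_J\int_{\R^N}h(y,t-s)\Psi(y,s)\dd y\dd s\Big|&\le o(1)\int_J\|\Psi(s)\|_{W^{1,\infty}}\dd s\\
&\quad+C_\lambda\tau\Big(\|\Psi\|_\infty+\int_J\|\partial_s\Psi(s)\|_\infty\dd s\Big),
\end{split}
\end{equation}
where $o(1)$ does not depend on $J$ or $\Psi$.

For smooth $\psi$, the choice $\Psi=R^{-1/\theta}\psi(y/R,sR^{-1/\theta})$ gives $|\langle h,\psi\rangle_{R,t}|\le(o(1)+C\tau)m(t)$ uniformly in $1\le R\le t^\theta$. As $\tau$ is arbitrary, \eqref{W} follows from~\eqref{eq:bracket}.

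Let $N=2\beta$ and $\ep>0$. Take $\tilde G\in C_{\rm c}^1(\R^N)$ with $\|G-\tilde G\|_\infty<\ep$, and $\Psi=s^{-1}\tilde G(ys^{-\theta})$. For $s\ge1$ we have $\|\Psi(s)\|_{W^{1,\infty}}\le C_\ep/s$ and $\|\partial_s\Psi(s)\|_\infty\le C_\ep/s^2$. Then~\eqref{eq:parts} with $J=[R^{1/\theta},t/2]$ and $\tau=1$ gives
\[
|\mathcal J(R,t)|\le m(t)\big((C\ep+o(1))\log(1/\rho)+C_\ep\big),
\]
which proves~\eqref{Wlog}. We conclude by part (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compact sets}

To obtain explicit profiles we have to simplify the convolutions in $\cU$. The next lemma serves both for compact sets and for intermediate scales.

\begin{lema}\label{lem:kernel}
Let $(K,\cE,\kappa)$ be $(G,\cG,\kappa_G)$ or $(H,\cH,\kappa_H)$, and let $K_t(x)=K(xt^{-\theta})$.

\noindent{\rm(i)} Let $R=R(t)\in[1,t^\theta]$. If $\|\phi_t\|_{X_R}\le C$ and $\|\phi_t\|_{*,R}\to0$, then $\|K_t*\phi_t\|_{p,R}=o(\cE(\rho))$.

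\noindent{\rm(ii)} Let $E(z)=\lim_{\rho\to0}\cE(\rho|z|)/\cE(\rho)$. If $\phi\in X$, then $K_t*\phi/\cE(t^{-\theta})\to\kappa E*\phi$ in $L^p_{\rm loc}(\R^N)$.
\end{lema}

Note that $E(z)=|z|^{\mu-N}$ if $\cE(\rho)=\max\{1,\rho^{\mu-N}\}$ with $\mu<N$, and that $E=1$ for the logarithmic and the constant gauge.

\begin{proof}
If $\cE\equiv1$, put $\chi=0$. Otherwise $N/r>c$, and we take $\chi\in C_{\rm c}^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. Let $\delta\in(0,1)$.

\noindent(i) By Lemma~\ref{lem:conv} and~\eqref{eq:gauge.norm}, the kernel $\chi(\cdot/(\delta R))K_t$ contributes at most $C\delta^{N/r-c}\cE(\rho)$, and nothing if $\cE\equiv1$. The rest of the kernel is $\cE(\rho)\eta_\rho(\cdot/R)$, where
\[
\eta_\rho(z)=(1-\chi(z/\delta))\,\frac{\cE(\rho|z|)}{\cE(\rho)}\cdot\frac{K(\rho z)}{\cE(\rho|z|)}.
\]
The product of the first two factors is bounded in $W^{1,\infty}$ by $C_\delta$, since $|\rho\cE'(\rho)|\le C\cE(\rho)$. The third factor is bounded and uniformly continuous, uniformly in $\rho\le1$. By mollification, $\eta_\rho$ is within $\ep$ in the sup norm of a function whose $W^{1,\infty}$ norm is at most $C_{\delta,\ep}$. Therefore $|\eta_\rho(\cdot/R)*\phi_t|\le C\ep+C_{\delta,\ep}\|\phi_t\|_{*,R}$. We let $t\to\infty$, $\ep\to0$ and $\delta\to0$, in this order.

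\noindent(ii) The kernel $K_t/\cE(t^{-\theta})-\kappa E$ is bounded in modulus by $C\max\{1,|z|^{-c}\}$. Its product with $\chi(\cdot/\delta)$ is treated as in (i). By~\eqref{eq:origin}, its product with $1-\chi(\cdot/\delta)$ tends to $0$ boundedly and locally uniformly. So does the convolution of the latter with the finite measure $\phi$.
\end{proof}

We also need to replace $F_t$ by $D_t$. If $m$ is integrable, then $\|F_t-F_\infty\|_X\le C\int_t^\infty m\to0$. If it is not, adding~\eqref{S} over unit time intervals and using $m(t)=o(\om(t))$ we get
\begin{equation}\label{eq:Ft}
\|F_t-\om(t)g\|_{*,1}=o(\om(t)).
\end{equation}
Assume now that $\gamma\ge1$, and that~\eqref{S} holds or $m$ is integrable. By Lemma~\ref{lem:kernel}(i), for $1\le R\le t^\theta$,
\begin{equation}\label{eq:FD}
\|F_t-D_t\|_{*,1}=o(\om(t)),\qquad\|Y(t)*(F_t-D_t)\|_{p,R}=o(\Phi_2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:compact}]
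Fix $R\ge1$. Lemma~\ref{lem:kernel}(ii), applied to $g$ and, if $m$ is integrable, to $F_\infty$, gives
\[
\|m(t)V(t)*g-\cL_1\|_{p,R}=o(\Phi_1),\qquad\|Y(t)*D_t-\cL_2\|_{p,R}=o(\Phi_2).
\]
Hence
\begin{equation}\label{eq:UL}
\|\cU-\cL_1-\cL_2\|_{p,R}=o(\Phi(1,t))
\end{equation}
if $\gamma<1$, and also whenever~\eqref{eq:FD} applies. Under~\eqref{S}, Theorem~\ref{teo:main} now yields~\eqref{eq:compact}. If instead $m$ is integrable and $\Phi_1=o(\Phi_2)$, then $\|u-\cU\|_{p,R}=o(\Phi)$ by Lemma~\ref{lem:reduction}, and~\eqref{eq:compact} follows again.

Let now $N>2\beta$. Then~\eqref{eq:UL} needs only~\eqref{H}. Indeed, the one case left is $\gamma=1$, $\om(\infty)=\infty$. There $\Phi_2(1,t)/\Phi_1(1,t)$ is regularly varying with negative index, so both $Y(t)*F_t$ and $\cL_2$ are negligible. Thus~\eqref{eq:compact} is equivalent to $\|u-\cU\|_{p,R}=o(\Phi(1,t))$ for each fixed $R$.

Recall that $\|h(t)\|_1\le C\Phi(1,t)$. If~\eqref{eq:vague} holds, uniform approximation by step functions of $s$ gives $\langle h,\psi\rangle_{R,t}=o(\Phi(1,t))$ for each fixed $R$ and each $\psi\in C_{\rm c}(\R^N\times(0,\infty))$. This is all that Case 3 of Section~\ref{sect:all} requires when $R$ is fixed, so~\eqref{eq:compact} holds.

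Conversely, for $R=1$ the necessity proof of Section~\ref{sect:all} uses~\eqref{eq:main} only on bounded sets. So~\eqref{eq:compact} implies $\langle h,\psi\rangle_{1,t}=o(\Phi(1,t))$ for all $\psi\in C_{\rm c}(\R^N\times(0,1))$. Approximating $\mathbf 1_{(0,\tau)}$ in $L^1(0,1)$ by functions in $C_{\rm c}(0,1)$ we get~\eqref{eq:vague} for $\tau\le1$, and then for all $\tau$ by additivity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intermediate scales}

In these scales any finite measure $\phi$ may be replaced by a Dirac mass, because
\begin{equation}\label{eq:dirac}
\Big\|\phi-\Big(\int_{\R^N}\phi\Big)\delta_0\Big\|_{*,R}\le\int_{\R^N}\min\{2,|y|/R\}|\phi(y)|\dd y\to0\quad\text{as }R\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:intermediate}]
The region is covered by a bounded number of sets $A_R$ with $R\simeq\varphi(t)$. On each of them $\|u-\cU\|_{p,R}=o(\Phi)$. This follows from Theorem~\ref{teo:main} under~\eqref{S}, and from Lemma~\ref{lem:reduction} if $m$ is integrable and $\Phi_1=o(\Phi_2)$. By~\eqref{eq:FD} we may replace $\cU$ by $m(t)V(t)*g+Y(t)*D_t$.

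Since $\|\delta_0\|_{X_R}=1$ for $R>2$, \eqref{eq:dirac} allows us to apply Lemma~\ref{lem:kernel}(i) to $g-M_0\delta_0$ and to $(D_t-\cM(t)\delta_0)/\om(t)$. We obtain
\[
\|u(t)-M_0m(t)V(t)-\cM(t)Y(t)\|_{p,R}=o(\Phi).
\]
As $\xi\to0$ uniformly in $A_R$, \eqref{eq:origin} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exterior regions}

Here we prove Theorems~\ref{teo:exterior} and~\ref{teo:global} and Proposition~\ref{prop:sharp}. We rescale so that the final time is $1$. With $\nu$ as in Theorem~\ref{teo:exterior}, put
\[
|\phi|_\nu=\|\phi\|_1+\|\phi\|_{L^q(\{|y|>\nu/2\})},\qquad\|K\|_{\mathcal B}=\|K\|_r+\|K\|_{L^p(\{|z|>\nu/2\})}.
\]
Splitting $K$ at $|z|=\nu/2$ and using Young's inequality,
\begin{equation}\label{eq:ext.young}
\|K*\phi\|_{L^p(\{|x|>\nu\})}\le\|K\|_{\mathcal B}|\phi|_\nu.
\end{equation}
Let $\mathcal B$ be the closure of $C_{\rm c}^\infty(\R^N)$ in this norm. By the properties of $G$, the map $s\mapsto Y(s)$ is continuous from $(0,1]$ to $\mathcal B$. Since $Y(z,s)\le Cs^{2\alpha-1}|z|^{-N-2\beta}$, and $r=p$ if $\nu=0$, we have $\|Y(s)\|_{\mathcal B}\le C(s^{-\sigma(r)}+s^{2\alpha-1})\in L^1(0,1)$.

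\begin{lema}\label{lem:exterior}
Let $\phi_t$ and $h_t(s)$, $0<s<1$, be measures such that
\[
|\phi_t|_\nu+\int_0^1|h_t(s)|_\nu\dd s+\sup_{1/2<s<1}|h_t(s)|_\nu\le C.
\]
Then $v_t=Y(1)*\phi_t+\int_0^1Y(1-s)*h_t(s)\dd s$ is bounded in $L^p(\{|x|>\nu\})$. If moreover $Q_t(s)=\phi_t+\int_0^sh_t$ satisfies $\|Q_t(s)\|_{*,1}\to0$ for each $s\in(0,1)$, then $v_t\to0$ in $L^p(\{|x|>\nu\})$.
\end{lema}

\begin{proof}
Boundedness follows from~\eqref{eq:ext.young}. Given $\ep>0$, choose a finite sum $\Psi(s)=\sum a_i(s)K_i$, with $K_i\in C_{\rm c}^\infty(\R^N)$, $a_i\in C^1[0,1]$ and $a_i(0)=0$, such that
\[
\int_0^{1/2}\|Y(s)-\Psi(s)\|_{\mathcal B}\dd s+\sup_{1/2\le s\le1}\|Y(s)-\Psi(s)\|_{\mathcal B}<\ep.
\]
By~\eqref{eq:ext.young}, replacing $Y$ by $\Psi$ changes $v_t$ by at most $C\ep$. After an integration by parts, the new function is $\int_0^1\Psi'(1-s)*Q_t(s)\dd s$. For $K\in C_{\rm c}^\infty(\R^N)$ we have $\|K*Q\|_\infty\le C_K\|Q\|_{*,1}$ and, by duality, $\|K*Q\|_1\le C_K\|Q\|_{*,1}$. So the last integral tends to $0$ in $L^p(\R^N)$ by dominated convergence.
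\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:exterior}]
Let $T_t\phi=t^{N\theta}\phi(t^\theta\cdot)/\om(t)$. Then
\[
\om(t)\|T_t\phi\|_{*,1}=\|\phi\|_{*,t^\theta},\qquad\om(t)|T_t\phi|_\nu\le C\|\phi\|_X,\qquad\om(t)|T_t\delta_0|_\nu=1.
\]
For $q>1$ the middle bound follows by summing over dyadic annuli. By self-similarity,
\[
u(t^\theta\cdot,t)=\om(t)t^{-\sigma_*}\int_0^1Y(1-s)*\big(tT_tf(ts)\big)\dd s.
\]
The function $tm(ts)/\om(t)$ has integral $1$ in $(0,1)$ and is uniformly bounded in $(1/2,1)$. Hence Lemma~\ref{lem:exterior} gives $\|u(t)\|_{L^p(\Omega_t)}=O(\om(t)t^{-\sigma(p)})$.

\smallskip
\noindent(i) Let $\tilde f(t)=f(t)-M_f(t)\delta_0$ and $\tilde F_t=\int_0^t\tilde f$. The function to be estimated is the solution $w$ with forcing term $\tilde f$. We apply the lemma with $\phi_t=0$ and $h_t(s)=tT_t\tilde f(ts)$. This is possible because, by~\eqref{E},
\[
\om(t)\|Q_t(s)\|_{*,1}=\|\tilde F_{st}\|_{*,t^\theta}\le\|\tilde F_{st}\|_{*,(st)^\theta}=o(\om(t)).
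\]

Conversely, assume that $\|w(t)\|_1=o(\om(t)t^{\alpha-1})$. Let $z(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}w(s)\dd s$ if $\alpha<1$, and $z=w$ if $\alpha=1$. Since $\om$ is nondecreasing and $\|w(\cdot)\|_1$ is locally integrable, $\|z(t)\|_1$ and $t^{-\alpha}\int_0^t\|w\|_1$ are $o(\om(t))$. Comparing Fourier--Laplace transforms, $\tilde F_t=z(t)+(-\Delta)^\beta\int_0^tw$ for almost every $t$. If $\chi$ is a standard mollifier of radius $\ep t^\theta$, then $\|(-\Delta)^\beta\chi\|_1=C_\ep t^{-\alpha}$, and hence
\[
\|\tilde F_t\|_{*,t^\theta}\le\ep\|\tilde F_t\|_1+\|\chi*\tilde F_t\|_1\le C\ep\,\om(t)+\|z(t)\|_1+C_\ep t^{-\alpha}\int_0^t\|w\|_1.
\]
The left-hand side is continuous in $t$ and $\ep$ is arbitrary, so~\eqref{E} holds.

\smallskip
\noindent(ii) Both approximations have the form $m(t)V(t)*g'+Y(t)*D'$. For the first one, $(g',D')=(M_0\delta_0,\cM(t)\delta_0)$. For the second one, $g'=g$, while $D'=0$ if $\gamma<1$ and $D'=F_t$ if $\gamma\ge1$. We apply the lemma with $\phi_t=-T_tD'$ and $h_t(s)=tT_t\big(f(ts)-m(t)b(1-s)g'\big)$. We must check that, for each $s\in(0,1)$,
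\[
\Big\|F_{st}-tm(t)\Big(\int_0^sb(1-\tau)\dd\tau\Big)g'-D'\Big\|_{*,t^\theta}=o(\om(t)).
\]
If $\gamma<1$, then $D'=0$ and the coefficient of $g'$ is $(1+o(1))\om(st)$, by~\eqref{eq:RV}. So~\eqref{eq:Ft} and~\eqref{eq:dirac} give the claim. If $\gamma\ge1$, that coefficient and $\|F_{st}-F_t\|_1$ are $o(\om(t))$, and we use~\eqref{eq:FD} and~\eqref{eq:dirac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:global}]
The sets $A_{2^j}$ with $1\le2^j\le1+t^\theta$ cover $B_{t^\theta}$, and the $\ell^p$ norm of the corresponding numbers $2^{jN/p}\Phi(2^j,t)$ is at most $C(\Theta_1+\Theta_2)$. Hence Theorem~\ref{teo:main} gives both statements in $B_{t^\theta}$. Outside this ball they follow from Theorem~\ref{teo:exterior}, since $\om(t)t^{-\sigma(p)}\le C\Theta_2(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) For integers $k\ge1$ and $s\in(0,1]$ let $f(y,k-s)=k^{-1}s^{-N\theta/q}\mathbf 1_{\{|y|<s^\theta\}}$. Then $\|f(k-s)\|_X\le C/k$. If $|x|<s^\theta$, we have $\int_{|y|<s^\theta}Y(x-y,s)\dd y\ge C^{-1}s^{\alpha-1}$. Since $\alpha-N\theta/q=-N\theta/p$,
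\[
u(x,k)\ge\frac1{Ck}\int_{|x|^{1/\theta}}^1s^{-1-N\theta/p}\dd s\quad\text{in }B_1.
\]
Near the origin this integral is comparable with $|x|^{-N/p}$ if $p<\infty$, and with $\log(1/|x|)$ if $p=\infty$.

\noindent(ii) By~\eqref{eq:origin}, $H\notin L^p(B_1)$. Using an approximate identity we find $0\le\phi_k\in C_{\rm c}(B_1)$ with $\|\phi_k\|_1=2^{-k}$ and $\|H*\phi_k\|_{L^p(B_1)}\ge k$. Choose $R_k\ge2$ such that $R_{k+1}\ge100R_k$ and $a\ge\|\phi_k\|_q$ on $[R_k/2,\infty)$, and set
\[
g(x)=\sum_kR_k^{-N}\phi_k(x/R_k-3e).
\]
The support of the $k$-th term meets $\{R/2\le1+|x|\le3R\}$ only if $R_k/2\le R\le10R_k$, which happens for at most one $k$. Hence $\|g\|_{X_R}\le Ca(R)$. On the other hand, $u(t)=V(t)*g$, so that for $t=R_k^{1/\theta}$
\[
\|u(t)\|_{L^p(\{2<|\xi|<4\})}\ge t^{1-\sigma(p)}\|H*\phi_k\|_{L^p(B_1)}\ge k\,t^{1-\sigma(p)}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
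\section*{Appendix}

We derive the facts stated in Subsection~\ref{subsect:kernel} from the well-known subordination formula for $Y$; see~\cite{CKKW} for a general version of it.

Let $P(x,\tau)$ be the kernel with Fourier transform ${\rm e}^{-\tau|\omega|^{2\beta}}$. It is positive, continuous and radially nonincreasing, and it satisfies (see~\cite{BG} for the decay)
\begin{gather*}
P(x,\tau)=\tau^{-\frac N{2\beta}}P(x\tau^{-\frac1{2\beta}},1)\le C\tau|x|^{-N-2\beta},\qquad P(0,1)=\frac{c_*}{2\beta}\Gamma\Big(\frac N{2\beta}\Big),\\
\int_0^\infty\tau^{k-1}P(x,\tau)\dd\tau=c_{2k\beta}|x|^{2k\beta-N}\quad\text{if }k\in\{1,2\},\ N>2k\beta.
\end{gather*}
If $\alpha=1$, then $Y=P$, and the statements on $G$ are clear. If $\alpha<1$, let $W$ be the $M$-Wright function of order $\alpha$. By~\cite{MMP} it is continuous, nonnegative and bounded on $[0,\infty)$, $W(0)=1/\Gamma(1-\alpha)$, and for $\delta>-1$, $\tau>0$, $\lambda\ge0$,
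\[
\int_0^\infty s^\delta W(s)\dd s=\frac{\Gamma(1+\delta)}{\Gamma(1+\alpha\delta)},\qquad\int_0^\infty{\rm e}^{-\lambda t}\alpha\tau t^{-1-\alpha}W(\tau t^{-\alpha})\dd t={\rm e}^{-\tau\lambda^\alpha}.
\]
Comparing Fourier--Laplace transforms, $Y(x,t)=\int_0^\infty P(x,\tau)\alpha\tau t^{-1-\alpha}W(\tau t^{-\alpha})\dd\tau$. Therefore
\[
G(\xi)=\alpha\int_0^\infty sW(s)P(\xi,s)\dd s,\qquad\int_0^\infty Y(x,t)\dd t=\int_0^\infty P(x,\tau)\dd\tau.
\]
So $G$ is positive, radially nonincreasing, continuous outside the origin, and bounded by $C|\xi|^{-N-2\beta}$. These properties pass to $H(\xi)=\int_0^1b(s)Y(\xi,s)\dd s$. It remains to prove~\eqref{eq:origin}.

\smallskip
\noindent\textsc{The profile $G$, $\alpha<1$. } If $N<4\beta$, dominated convergence shows that $G$ is continuous at $0$, with
\[
G(0)=\theta c_*\,\Gamma\Big(\frac N{2\beta}\Big)\Gamma\Big(2-\frac N{2\beta}\Big)\Big/\Gamma(2-\sigma_*).
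\]
If $N>4\beta$, then $|\xi|^{N-4\beta}G(\xi)=\alpha\int_0^\infty\tau W(|\xi|^{2\beta}\tau)P(e,\tau)\dd\tau\to\alpha W(0)c_{4\beta}$. If $N=4\beta$, then $G(\xi)=\alpha\int_0^\infty W(s)P(\xi s^{-1/(2\beta)},1)\,{\rm d}s/s$. For fixed $\delta\in(0,1)$, the ranges $s<|\xi|^{2\beta}/\delta$ and $s>\delta$ give bounded contributions. Between them, $W(s)P(\xi s^{-1/(2\beta)},1)$ is arbitrarily close to $W(0)c_*/(2\beta)$ if $\delta$ is small. Thus $G(\xi)/\log(1/|\xi|)\to\alpha W(0)c_*$.

\smallskip
\noindent\textsc{The profile $H$. } If $N<2\beta$, dominated convergence gives $H(\xi)\to G(0)\int_0^1b(s)s^{-\sigma_*}\dd s$. Let $N\ge2\beta$. The range $s>\delta$ contributes at most $C_\delta\cG(|\xi|)$, which is negligible compared with $\cH(|\xi|)$. On $(0,\delta)$ the weight $b$ is close to $1$ if $\delta$ is small, and
\[
\int_0^\delta Y(\xi,s)\dd s=|\xi|^{2\beta-N}\int_0^{\delta|\xi|^{-1/\theta}}Y(e,s)\dd s.
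\]
If $N>2\beta$, the last integral tends to $\int_0^\infty P(e,\tau)\dd\tau=c_{2\beta}$. If $N=2\beta$, then $sY(e,s)\to G(0)=\theta c_*$ as $s\to\infty$, so the integral is asymptotic to $c_*\log(1/|\xi|)$.

\begin{thebibliography}{99}

\bibitem{BGK} Biler, P.; Guedda, M.; Karch, G. \emph{Asymptotic properties of solutions of the viscous Hamilton-Jacobi equation.} J. Evol. Equ. 4 (2004), 75--97.

\bibitem{BGT} Bingham, N.\,H.; Goldie, C.\,M.; Teugels, J.\,L. ``Regular variation''. Cambridge University Press, Cambridge, 1987.

\bibitem{BG} Blumenthal, R.\,M.; Getoor, R.\,K. \emph{Some theorems on stable processes.} Trans. Amer. Math. Soc. 95 (1960), 263--273.

\bibitem{CKKW} Chen, Z.-Q.; Kim, P.; Kumagai, T.; Wang, J. \emph{Time fractional Poisson equations: representations and estimates.} \texttt{arXiv:1812.04902}.

\bibitem{CQWa} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{A heat equation with memory: large-time behavior.} J. Funct. Anal. 281 (2021), 109174.

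\bibitem{CQWb} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{Large-time behavior for a fully nonlocal heat equation.} Vietnam J. Math. 49 (2021), 831--844.

\bibitem{CQWlarge} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{Decay/growth rates for inhomogeneous heat equations with memory. The case of large dimensions.} Math. Eng. 4 (2022), no.\,3, 1--17; \texttt{arXiv:2107.01741}.

\bibitem{CQWsmall} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{Decay/growth rates for inhomogeneous heat equations with memory. The case of small dimensions.} \texttt{arXiv:2204.11342}.

\bibitem{CQW} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{Asymptotic profiles for inhomogeneous heat equations with memory.} \texttt{arXiv:2302.10251}.

\bibitem{DK} Dolbeault, J.; Karch, G. \emph{Large time behaviour of solutions to nonhomogeneous diffusion equations.} Banach Center Publ. 74 (2006), 133--147.

\bibitem{IK} Ishige, K.; Kawakami, T. \emph{Refined asymptotic expansions of solutions to fractional diffusion equations.} \texttt{arXiv:2109.14193}.

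\bibitem{KSZ} Kemppainen, J.; Siljander, J.; Zacher, R. \emph{Representation of solutions and large-time behavior for fully nonlocal diffusion equations.} J. Differential Equations 263 (2017), 149--201.

\bibitem{KL} Kim, K.-H.; Lim, S. \emph{Asymptotic behaviors of fundamental solution and its derivatives to fractional diffusion-wave equations.} J. Korean Math. Soc. 53 (2016), 929--967.

\bibitem{MMP} Mainardi, F.; Mura, A.; Pagnini, G. \emph{The $M$-Wright function in time-fractional diffusion processes: a tutorial survey.} Int. J. Differ. Equ. 2010, Art. ID 104505.

\bibitem{RE} Repnikov, V.\,D.; Eidelman, S.\,D. \emph{Necessary and sufficient conditions for establishing a solution to the Cauchy problem.} (Russian) Dokl. Akad. Nauk SSSR 167 (1966), 298--301.

\end{thebibliography}
\end{document}
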